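\documentclass[12pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Sharp mesh conditions and error estimates for graph discretized diffusions with drift and killing on a complete Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishiwata and Kawabi approximated drifted Schr\"odinger semigroups by random walks on proximity graphs of radius $\rho$, assuming that test functions form a core and that the mesh $h$ is $o(\rho^2)$. We show that, in the absence of drift, locally uniform convergence holds on every complete manifold as soon as $h=o(\rho)$, and that it is uniform exactly when the semigroup is Feller. With drift we weaken the core condition. A counterexample on $\R^2$ shows that it cannot be replaced by the Feller property, while an explicit additional killing makes the scheme converge in all cases. We also prove uniform error bounds of order $\rho^2+h/\rho$ without drift and $\rho^2+h/\rho^2$ with drift, on compact and non-compact manifolds. The mesh conditions and both rates are optimal.
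\end{abstract}

\section{Introduction}
Consider a connected complete Riemannian manifold $(M,g)$ of dimension $n$ with volume measure $\m$, a smooth vector field $b$ and a smooth function $V\ge0$, and put
$$\A=-\Delta-b+V.$$
If $(x_t,\mathbb P_x)$ is the diffusion generated by $\Delta+b$ and $\zeta$ is its explosion time, then the Feynman--Kac semigroup of $\A$ is
\begin{equation}\label{FK}
P_tf(x)=\mathbb E_x\Big[\exp\Big(-\int_0^tV(x_s)\,ds\Big)f(x_t);\ t<\zeta\Big].
\end{equation}
We call it \emph{Feller} if it preserves $C_0(M)$, the space of continuous functions vanishing at infinity.

Ishiwata and Kawabi \cite{IK} cut $M$ into cells of diameter at most $h$. Their random walk follows the flow of $b$ for a time of order $\rho^2$ and then jumps to a cell within distance $\rho$. They assume
\begin{description}
\item[(A):] $(\lambda+\A)(C_c^\infty(M))$ is dense in $C_0(M)$ for some $\lambda>0$.
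\end{description}
Under {\bf(A)}, the semigroup \eqref{FK} is Feller and is generated by the closure of $-\A$. They prove that the discrete semigroups then converge to it uniformly if $h=o(\rho^2)$ \cite[Theorem 2.1]{IK}. For closed $M$ and $h=O(\rho^{2+\alpha})$ they obtain the error bound $O(\rho^{\alpha\wedge1})$ \cite[Theorem 2.4]{IK}. They conjecture a non-compact version under further conditions on the curvature and the potential \cite[Remark 3.5]{IK}.

Condition {\bf(A)} excludes simple examples. The diffusion on $\R$ with $b=-x^3\partial_x$ comes down from infinity, so it is not Feller. Brownian motion on a complete manifold need not be Feller either \cite{Aze}. One would like the scheme to converge to \eqref{FK} with no hypothesis at infinity, on the coarsest possible mesh and at the best possible rate. We obtain the following answers.

\begin{itemize}
\item If $b=0$, the scheme converges for every $M$ and $V$, and $h=o(\rho)$ suffices. With drift, it converges if the process has no exit to infinity, or no entrance from infinity, or if $b$ has compact support. A mesh $o(\rho^2)$ is needed only near $\supp b$ (Theorem \ref{T1}).
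\item For general drift the unconditional statement is false, even for Feller semigroups on $\R^2$. It becomes true if the walk is also killed where the data vary too quickly (Theorem \ref{T2}).
\item The error is $O(\rho^2+h/\rho)$ if $b=0$ and $O(\rho^2+h/\rho^2)$ in general, under a condition that allows unbounded curvature, drift and potential (Theorem \ref{T3} and Corollary \ref{C4}). This gives a non-compact estimate of the conjectured kind, and improves the compact one.
\item These rates and mesh conditions cannot be improved, and no rate holds under {\bf(A)} alone (Theorem \ref{T5}).
\end{itemize}

The proofs in \cite{IK} use uniform convergence of the generators together with Trotter's theorem \cite{Tro} and its quantitative form \cite{Nam}. The pointwise error of the generator, which is bounded by a multiple of $\rho^2+h/\rho^2$, is not controlled when $h\gg\rho^2$. We instead integrate this error against the occupation density of the walk. A local $W^{1,1}$ estimate for that density gains a factor $\rho$, with no logarithmic loss.

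Several earlier works are close to this one. Burago, Ivanov and Kurylev \cite{BIK} proved spectral convergence on closed manifolds for $h=o(\rho)$; see also \cite{GGHS}. Those are $L^2$ results, and we borrow their device of comparing values through a ball around a midpoint. Cheng and Wu \cite{CW} proved sup-norm estimates for heat semigroups built from random samples of a closed manifold, at the rate of pointwise consistency. Chernoff approximations under bounded geometry are studied in \cite{MMRS}. Ishiwata, Kawabi and Tsunoda \cite{IKT} use the present graphs for hydrodynamic limits on stochastically complete manifolds.

Convergence of pointwise consistent chains to a non-explosive diffusion is classical \cite[Chapter 11]{SV}, and the exit and entrance conditions below are analogues of those for Markov chains \cite{Reu}. Our gradient estimate adapts the method of Boccardo and Gallou\"et \cite{BG}, with nonlocal Moser inequalities in the spirit of \cite{Kas}. We also use Yau's $L^p$ Liouville argument \cite{Yau}.

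We work with the sup norm, and do not discuss the $L^p$ part of \cite[Theorem 2.1]{IK}. For drifts with non-compact support, our conditions for convergence of the unmodified walk are only sufficient.

Section 2 describes the walk and states the results. Section 3 proves the convergence theorems and the error estimate. Section 4 verifies the hypothesis of the error estimate in three situations, and Section 5 contains the lower bounds and the counterexample.

\section{Framework and main results}
\subsection{Notations}
We write $d$ for the distance, $B_r(x)$ for open balls, $o$ for a base point and $\omega_n$ for the volume of the Euclidean unit ball. Integrals are taken with respect to $\m$ unless indicated otherwise. The constants $c,C$ and those implicit in $O(\cdot)$ depend only on $n$. Constants $c',C'$ may depend on other fixed data, but not on $\rho$ or on the partition.

The \emph{regularity scale} $\ell(x)$ is the largest $r\in(0,1]$ such that, throughout $B_r(x)$, the injectivity radius is at least $r$ and
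$$|\nabla^j\mathrm{Rm}|\le r^{-j-2},\qquad|\nabla^jb|\le r^{-j-1},\qquad|\nabla^jV|\le r^{-j-2}\qquad(0\le j\le6).$$
The function $\ell$ is positive and $1$-Lipschitz. For $\Lambda>0$ put
$$\CC(\Lambda)=\{u\in C^\infty(M);\ |\nabla^ju|\le\Lambda\ell^{4-j}\text{ for }0\le j\le4\}.$$
Every $u\in C_c^\infty(M)$ lies in some $\CC(\Lambda)$.

We use two standard consequences of this definition. First, rescale $B=B_{\ell(x)/2}(x)$ to unit size. In normal coordinates, the metric is then uniformly positive and bounded in $C^6$ by a constant depending only on $n$ \cite{Eic}. For bounded smooth $f$, the function $P_tf$ is a smooth solution of $\partial_tu=-\A u$ on $[0,\infty)\times M$. The interior Schauder estimates, including the initial time \cite[Chapter IV, \S10]{LSU}, therefore give
\begin{equation}\label{Sch}
\sum_{j\le6}\ell(x)^j|\nabla^jP_tf(x)|\le C\Big(\sup_{s\le t}\sup_B|P_sf|+\sum_{j\le7}\ell(x)^j\sup_B|\nabla^jf|\Big).
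\end{equation}

Second, put $r_i=\ell(z_i)/20$, where $\{z_i\}$ is a maximal family for which the balls $B_{r_i/5}(z_i)$ are disjoint. Since $\ell$ is $1$-Lipschitz, the balls $B_{r_i/2}(z_i)$ cover $M$. By volume comparison, each point lies in at most $C$ of the balls $B_{5r_i}(z_i)$. Hence there is a smooth partition of unity with
\begin{equation}\label{pou}
\chi_i\ge0,\qquad\supp\chi_i\subset B_{r_i}(z_i),\qquad|\nabla^j\chi_i|\le Cr_i^{-j}\quad(j\le4).
\end{equation}

\subsection{Graph discretization}
A \emph{partition} $\mathbb X$ is a decomposition of $M$ into measurable cells of positive volume such that each bounded set meets finitely many cells. The cells need not be connected. Each cell carries a reference point. We write $X(x)$ for the cell containing $x$ and $\hat x$ for its reference point. Functions on $\mathbb X$ are identified with step functions on $M$, and $[u](x)=u(\hat x)$.

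Let $h$ be the supremum of the diameters of the cells. Let $h_b$ be the same supremum over the cells that meet the $1$-neighborhood of $\supp b$, with $h_b=0$ if $b=0$. We always assume $0<\rho\le1$ and $h\le\rho/10$, and we set
\begin{equation}\label{eta}
\delta=\frac{\rho^2}{2(n+2)},\qquad\eta=\rho^2+\frac h\rho+\frac{h_b}{\rho^2}.
\end{equation}
Two cells are adjacent if their Hausdorff distance is less than $\rho$. Let $\NN(x)$ be the union of the cells adjacent to $X(x)$. By the triangle inequality,
\begin{equation}\label{sand}
B_{\rho-h}(x)\subset\NN(x)\subset B_{\rho+h}(x).
\end{equation}

\subsection{Random walk in a flow with killing}
Let $\varphi_t$ be the flow of $b$, with $\varphi_t(x)=\partial$ once the trajectory has exploded. The transition operator $L$ of the walk in \cite{IK} is given by
$$KF(x)=\frac1{\m(\NN(x))}\int_{\NN(x)}F,\qquad LF(x)=\big(1-\delta V(\hat x)\big)_+\,KF(\varphi_\delta(\hat x)),$$
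where $KF(\partial)=0$. For a union of cells $\Omega$, the operator $L_\Omega=\one_\Omega L$ describes the same walk killed outside $\Omega$. These operators are positive contractions in the sup norm. The error of the scheme is
$$\E_\rho f(t,x)=L^{\lfloor t/\delta\rfloor}[f](x)-P_tf(x).$$

\subsection{Main results}
When $\rho\searrow0$, a partition with arbitrary reference points is given for each $\rho$. The condition $\eta\to0$ means that $h=o(\rho)$ and $h_b=o(\rho^2)$. We consider three alternatives.
\begin{description}
\item[(U1):] For each $x$, $\int_0^\zeta V(x_s)\,ds=\infty$ holds $\mathbb P_x$-a.s.\ on $\{\zeta<\infty\}$.
\item[(U2):] For some $\lambda>0$, no non-zero finite measure $\nu\ge0$ satisfies $\int(\lambda+\A)\phi\,d\nu=0$ for all $\phi\in C_c^\infty(M)$.
\item[(U3):] The vector field $b$ has compact support (for instance, $b=0$).
\end{description}

\begin{tm}\label{T1}
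Assume $\eta\to0$ and one of {\bf(U1)}, {\bf(U2)}, {\bf(U3)}. Then for each $f\in C_0(M)$, $\E_\rho f\to0$ uniformly on compact subsets of $[0,\infty)\times M$.

If $P_t$ is Feller, the convergence is uniform on $[0,T]\times M$ for each $T$. Under {\bf(U3)}, uniform convergence for all $f$ and $T$ is equivalent to the Feller property.
\end{tm}

Since {\bf(A)} implies both {\bf(U2)} and the Feller property, this contains the $C_0$ statement of \cite[Theorem 2.1]{IK}. Condition {\bf(U1)} covers every non-explosive diffusion. The next theorem concerns what happens without these conditions.

\begin{tm}\label{T2}
{\rm(1)} There is a smooth vector field on $\R^2$ such that, with $V=0$, the semigroup $P_t$ is Feller and the following holds. For each non-zero $f\in C_c(\R^2)$ with $f\ge0$, there is a point $z_0$ such that
$$\liminf_{\rho\searrow0}\E_\rho f(2,z_0)>0$$
for all partitions with $h\le\rho^4$ and all choices of reference points.

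{\rm(2)} Let $M,b,V$ be arbitrary, assume $\eta\to0$, and put $\Omega_\rho=\{x;\ \ell(\hat x)\ge\eta^{1/7}\}$. Then for each $f\in C_0(M)$,
$$L_{\Omega_\rho}^{\lfloor t/\delta\rfloor}[f]\to P_tf$$
uniformly on compact subsets of $[0,\infty)\times M$. The convergence is uniform on $[0,T]\times M$ if $P_t$ is Feller.
\end{tm}

We turn to the error estimate, which requires none of the conditions above.

\begin{tm}\label{T3}
Suppose that $f\in C^\infty(M)$ and $T,\Lambda>0$ satisfy
\begin{description}
\item[(D):] $|\nabla^jf|\le\Lambda\ell^{6-j}$ for $0\le j\le7$, and $|P_tf|\le\Lambda\ell^6$ for $0\le t\le T$.
\end{description}
Then, with $C$ depending only on $n$,
$$\sup_{[0,T]\times M}|\E_\rho f|\le C\Lambda(1+T)^2\Big(\rho^2+\frac h\rho+\frac{h_b}{\rho^2}\Big).$$
\end{tm}

\begin{co}\label{C4}
In each of the following cases, $\sup_{[0,T]\times M}|\E_\rho f|\le C'\eta$ for every $T$.

{\rm(1)} $\inf\ell>0$, and $f\in C^\infty(M)$ has bounded derivatives of orders $0,\dots,7$. This includes all smooth $f$ on a closed manifold.

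{\rm(2)} $f\in C_c^\infty(M)$, and there are $\lambda\ge0$ and a smooth function $\Theta$ with $0<\Theta\le\ell^6$ and $(\lambda+\A)\Theta\ge0$.

{\rm(3)} $f\in C_c^\infty(M)$, $b=0$, and $\log(1/\ell(x))=o(d(o,x)^2)$ as $x\to\infty$.
\end{co}

For $h=O(\rho^{2+\alpha})$, the bound $\rho^{\alpha\wedge1}$ of \cite{IK} thus becomes $\rho^{\alpha\wedge2}$, and $\rho^{(1+\alpha)\wedge2}$ when $b=0$. The last theorem shows that these results are sharp.

\begin{tm}\label{T5}
{\rm(1)} Let $M=\R/2\pi\mathbb Z$, $V=0$, $f(x)=e^{ix}$ and $b=\sigma\partial_x$ with $\sigma\in\{0,1\}$. Let $\rho$ be small, and let $0<H\le c\rho$ if $\sigma=0$, or $0<H\le\delta$ if $\sigma=1$. Then some partition into arcs with $h\le H$ satisfies
$$\|\E_\rho f(\delta\lfloor1/\delta\rfloor,\cdot)\|_\infty\ge c\,(\rho^2+H/\rho^{1+\sigma}).$$

{\rm(2)} Let $M=\R$ and $b=0$, and let $f\in C_c^\infty(\R)$ be non-negative and non-zero. Each of the following can be achieved by a smooth $V\ge0$, a sequence $\rho_j\to0$ and partitions into intervals of length $\rho_j^4$.

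{\rm(a)} Given a positive function $\omega(\rho)\to0$, we have $\|\E_{\rho_j}f(1,\cdot)\|_\infty\ge\omega(\rho_j)$ for all $j$.

{\rm(b)} Given $\varepsilon\in(0,1)$, we have $\ell(x)\ge c'e^{-\varepsilon x^2}$, and for each $t\ge7/\varepsilon$ we have $\|\E_{\rho_j}f(t,\cdot)\|_\infty\ge\rho_j^{7/(\varepsilon t)}$ for all large $j$.
\end{tm}

By (1), the mesh conditions $o(\rho)$ without drift and $o(\rho^2)$ with drift cannot be relaxed. Condition {\bf(A)} holds in (2) by \cite[Proposition 4.1]{IK}, so it yields no rate by itself. By (2)(b), the $o(d(o,x)^2)$ in Corollary \ref{C4}(3) cannot be replaced by $\varepsilon d(o,x)^2$.

\section{Proof of main results}
\subsection{A local gradient estimate}
Let $J(x,y)$ be the indicator of $y\in\NN(x)$, which is symmetric. Define
\begin{gather*}
a(x)=\frac{\m(\NN(x))}{\omega_n\rho^n},\qquad DF(x)=\frac1{\rho^{n+1}}\int J(x,y)|F(y)-F(x)|\,dy,\\
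\Delta_\rho F(x)=\frac{a(x)}\delta(KF-F)(x)=\frac1{\delta\omega_n\rho^n}\int J(x,y)(F(y)-F(x))\,dy.
\end{gather*}
Let $\Delta^0_\rho$ be given by the last integral with $J$ replaced by $J^0=\one_{\{d<\rho\}}$. Both operators are symmetric with respect to $\m$. Writing $F_x=F(x)$, we have
\begin{equation}\label{green}
\int\phi\,\Delta_\rho F=\frac1{\delta\omega_n\rho^n}\iint_{F_x>F_y}J(x,y)(F_x-F_y)(\phi_y-\phi_x)
\end{equation}
whenever the integrals converge absolutely.

In this subsection we fix $z\in M$, put $r=\ell(z)/20$ and $B(t)=B_{tr}(z)$, and assume $\rho\le r/100$. On $B(6)$, $\ell$ is comparable to $r$, and $d$ is within a factor $2$ of the Euclidean distance in normal coordinates at $z$.

At $x\in B(5)$, the volume density in normal coordinates is $1-\frac16\mathrm{Ric}(v,v)+O(|v|^3/r^3)$. Together with \eqref{sand}, this gives
\begin{equation}\label{vol}
\begin{gathered}
\m\big(B_{\rho+h}(x)\setminus B_{\rho-h}(x)\big)\le Ch\rho^{n-1},\\
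c\le a(x)\le C,\qquad|a(x)-1|\le C\Big(\frac h\rho+\frac{\rho^2}{r^2}\Big).
\end{gathered}
\end{equation}
For $u\in\CC(\Lambda)$, expand $u(\exp_xv)$ to third order, with remainder $O(\Lambda|v|^4)$. The odd terms of its product with the density integrate to zero over $|v|<\rho$. Since $|\nabla^ju|\le C\Lambda r^{4-j}$, we obtain
\begin{equation}\label{ball}
\Delta_\rho^0u(x)=\Delta u(x)+O(\Lambda\rho^2).
\end{equation}
From now on, $\beta=1/(2n)$ and $p=1+\beta$.

\begin{lm}\label{grad}
Let $G\ge0$ be a step function and $E=\int_{B(5)}(G+r^2|\Delta_\rho G|)$. Then
$$r\int_{B(2)}DG\le CE,\qquad\|KG\|_{L^p(B(2))}\le Cr^{n/p-n}E.$$
\end{lm}
\begin{proof}
By scaling we may assume $r=E=1$. Put $W=1+KG$. The function $KG-G=\delta a^{-1}\Delta_\rho G$ has norm at most $C\rho^2$ in $L^1(B(5))$. The maps $\rho D$ and $\delta\Delta_\rho$ are locally bounded in $L^1$ and have range less than $2\rho$. Hence
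\begin{equation}\label{W}
\int_{B(4.5)}\big(W+|\Delta_\rho W|+D(W-G)\big)\le C,\qquad1\le W\le C\rho^{-n}\ \text{ on }B(4.5).
\end{equation}

Take a $C$-Lipschitz function $0\le\chi\le1$ that equals $1$ on $B(3.5)$ and vanishes outside $B(4)$, and put $\phi=\chi^2W^{-\beta}$. Suppose $W_x>W_y$, and write $w=W_x-W_y$ and $e=|\chi_x-\chi_y|$. Then
\begin{align*}
w(\phi_y-\phi_x)&=\chi_y^2w(W_y^{-\beta}-W_x^{-\beta})-wW_x^{-\beta}(\chi_x^2-\chi_y^2)\\
&\ge\beta\chi_y^2w^2W_x^{-1-\beta}-wW_x^{-\beta}(2\chi_ye+e^2)\\
&\ge\tfrac\beta2\chi_y^2w^2W_x^{-1-\beta}-(1+2/\beta)e^2W_x^{1-\beta}.
\end{align*}
Since $e\le C\rho$ when $J(x,y)=1$, \eqref{green} and \eqref{W} yield
$$\rho^{-n-2}\iint_{B(3.5)\times B(3.5)}J(x,y)\frac{(W_x-W_y)^2}{(W_x\vee W_y)^{1+\beta}}\le C.$$
For $0<\theta\le1$ we have $|W_x^\theta-W_y^\theta|\le|W_x-W_y|(W_x\vee W_y)^{\theta-1}$. The Cauchy--Schwarz inequality therefore gives, for $t\le3$,
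\begin{equation}\label{CS}
\int_{B(t)}D(W^\theta)\le C\Big(\int_{B(t+2\rho)}W^{2\theta-1+\beta}\Big)^{1/2}.
\end{equation}

Take $\theta=1-\beta/2$ and $v=W^\theta$. The exponent on the right of \eqref{CS} is $1$, so $\int_{B(3)}(v+Dv)\le C$. Let $\bar v$ be a standard Euclidean mollification of $v$ at radius $\rho/4$ in normal coordinates. By \eqref{sand}, on $B(3)$ we have
$$|\nabla\bar v|\le C\,Dv,\qquad|v-\bar v|\le C\rho\,Dv,\qquad|v-\bar v|\le C\rho^{-n}.$$
The first two bounds and the Sobolev embedding $W^{1,1}\subset L^{1+1/n}$ control $\bar v$ in $L^{1+1/n}(B(3))$. The last two give
$$\int_{B(3)}|v-\bar v|^{1+1/n}\le C\rho\,(\rho^{-n})^{1/n}=C.$$
Since $(1-\beta/2)(1+1/n)\ge p$ and $W\ge1$, we conclude that $\int_{B(3)}W^p\le C$. This is the second assertion. Now \eqref{CS} with $\theta=1$ gives $\int_{B(2)}DW\le C$, and the first assertion follows from \eqref{W}.
\end{proof}

\begin{lm}\label{weak}
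If $u\in\CC(\Lambda)$ is supported in $B(1)$ and $G\ge0$ is a step function, then
$$\Big|\int G\,\big(\Delta_\rho[u]-a[\Delta u]\big)\Big|\le C\Lambda\Big(\rho^2+\frac h\rho\Big)\int_{B(5)}(aG+|\Delta_\rho G|).$$
\end{lm}
\begin{proof}
We use the decomposition
$$\Delta_\rho[u]-a[\Delta u]=\Delta_\rho([u]-u)+(\Delta_\rho-\Delta_\rho^0)u+(\Delta_\rho^0u-a[\Delta u]),$$
whose terms all vanish outside $B(2)$. By symmetry of $\Delta_\rho$, the first term contributes at most $C\Lambda h\int_{B(2)}|\Delta_\rho G|$. The third term is $O(\Lambda(\rho^2+h/\rho))$ pointwise, by \eqref{vol}, \eqref{ball} and $|\Delta u|\le C\Lambda r^2$.

The second term contributes
\begin{equation}\label{shell}
-\frac1{2\delta\omega_n\rho^n}\iint(J-J^0)(x,y)(G_x-G_y)(u_x-u_y).
\end{equation}
Where the integrand is non-zero, we have $x,y\in B(2)$, $|d(x,y)-\rho|\le h$ and $|u_x-u_y|\le C\Lambda r^3\rho$. The ball of radius $\rho/4$ around the midpoint of $x$ and $y$ lies in $\NN(x)\cap\NN(y)$. Averaging $|G_x-G_y|\le|G_x-G_{x'}|+|G_{x'}-G_y|$ over $x'$ in this ball gives
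$$|G_x-G_y|\le C\rho\,(DG(x)+DG(y)).$$
By \eqref{vol}, the absolute value of \eqref{shell} is thus at most $C\Lambda r^3(h/\rho)\int_{B(2)}DG$. Lemma \ref{grad} completes the proof.
\end{proof}

\subsection{Convergence of generators}
For a smooth function $u$ and a union of cells $\Omega$, put
$$\mathcal Ru=L[u]-[u]+\delta[\A u],\qquad S_k(u)=\sum_{j<k}L_\Omega^j(\one_\Omega\mathcal Ru).$$
The following estimate takes the place of uniform convergence of the generators.

\begin{pr}\label{gen}
For $u\in\CC(\Lambda)$, we have $\|S_k(u)\|_\infty\le C\Lambda\eta(1+k\delta)$.
\end{pr}
\begin{proof}
Fix $x_0\in M$. Let $q_j\ge0$ be the finitely supported step function such that $L_\Omega^jF(x_0)=\int q_jF$ for all step functions $F$. Put $\gamma=\one_\Omega(1-\delta[V])_+$. Since $\int q_{j+1}\le\int\gamma q_j$, we have
\begin{equation}\label{mass}
\int q_k+\sum_{j<k}\int(1-\gamma)q_j\le1.
\end{equation}
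A zero of $b$ is fixed by the flow and is reached by no other trajectory. Hence, if $b=0$ on $B_{2\rho}(y)$, then
$$q_{j+1}(y)=\int\frac{J(x,y)\gamma(x)q_j(x)}{\m(\NN(x))}\,dx.$$
Equivalently,
\begin{equation}\label{adj}
\delta\Delta_\rho(\gamma q_j/a)(y)=q_{j+1}(y)-\gamma(y)q_j(y).
\end{equation}

Using \eqref{pou}, write $u=\sum_iu_i$ with $u_i=\chi_iu\in\CC(C\Lambda)$. We divide the indices into three classes.

\emph{Class 1: $r_i<100\rho$.} The sum $u^*$ of these $u_i$ belongs to $\CC(C\Lambda)$ and is supported in $\{\ell\le C\rho\}$. Thus $|u^*|\le C\Lambda\rho^4$ and $|\A u^*|\le C\Lambda\rho^2$. Since $L$ is a contraction, $|\mathcal Ru^*|\le C\Lambda\rho^4\le C\Lambda\delta\eta$.

For the other indices we use the notation of Section 3.1 with $z=z_i$. On $B(6)$ we have $\delta V\le1$ and $\delta|b|\le\rho$. It follows that $\mathcal Ru_i$ vanishes outside $B(2)$.

\emph{Class 2: $r_i\ge100\rho$ and $\supp b$ meets $B(6)$.} All cells meeting $B(6)$ have diameter at most $h_b$. Hence \eqref{sand} and \eqref{vol} hold with $h_b$ in place of $h$ on $B(5)$.

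Let $x\in B(3)$ be a reference point and $y=\varphi_\delta(x)$. In $\int_{\NN(y)}([u_i]-u_i(y))$, replace $[u_i]$ by $u_i$ and then $\NN(y)$ by $B_\rho(y)$. Each replacement costs $O(\Lambda h_b\rho^n)$. By \eqref{vol} and \eqref{ball},
\begin{align*}
K[u_i](y)&=u_i(y)+\delta a(y)^{-1}\Delta^0_\rho u_i(y)+O(\Lambda h_b)\\
&=u_i(y)+\delta\Delta u_i(y)+O(\Lambda(\rho^4+h_b)).
\end{align*}
The functions $b(bu_i)$, $b\Delta u_i$, $Vbu_i$ and $V\Delta u_i$ are all $O(\Lambda)$. Taylor expansion along the flow, followed by multiplication by $1-\delta V(x)$, gives
$$|\mathcal Ru_i|\le C\Lambda(\rho^4+h_b)\le C\Lambda\delta\eta.$$
By bounded overlap, Classes 1 and 2 together contribute at most $C\Lambda\eta k\delta$ to $|S_k(u)(x_0)|$.

\emph{Class 3: $r_i\ge100\rho$ and $b=0$ on $B(6)$.} Here
$$\one_\Omega\mathcal Ru_i=\gamma\big((K-I)[u_i]-\delta[\Delta u_i]\big)-\delta^2\one_\Omega[V\Delta u_i].$$
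The last term is $O(\Lambda\delta^2)$ and is handled as in Class 2. Put $G=\delta\sum_{j<k}\gamma q_j/a$. The first term contributes
$$\int G\,(\Delta_\rho[u_i]-a[\Delta u_i])$$
to $S_k(u)(x_0)$. By \eqref{adj}, on $B(5)$ we have
$$|\Delta_\rho G|\le Q:=q_0+q_k+\sum_{j<k}(1-\gamma)q_j.$$
Moreover, $\int_MaG\le k\delta$, and $\int_MQ\le2$ by \eqref{mass}. Apply Lemma \ref{weak} and sum over $i$. By bounded overlap, the total is at most $C\Lambda\eta(k\delta+2)$.
\end{proof}

\subsection{Convergence of semigroups}
\begin{lm}\label{comp}
Let $v$ be smooth on $[0,T]\times M$, with $v_t,\partial_tv_t\in\CC(\Lambda)$ and $|\partial_t^2v|\le\Lambda$. Suppose that $\partial_tv=-\A v$ at the reference points in $\Omega$. If $\Omega=M$ or $v\ge0$, then for $k\delta\le T$,
$$L_\Omega^k[v_0]-[v_{k\delta}]\le C\Lambda(1+T)^2\eta.$$
\end{lm}
\begin{proof}
Write $v^i=v_{i\delta}$. In either case,
$$L_\Omega[v^i]-[v^{i+1}]\le\one_\Omega(L[v^i]-[v^{i+1}])\le\one_\Omega\mathcal Rv^i+\Lambda\delta^2.$$
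Telescoping and summation by parts give
\begin{align*}
L_\Omega^k[v^0]-[v^k]&\le\sum_{j<k}L_\Omega^j(\one_\Omega\mathcal Rv^{k-1-j})+\Lambda T\delta\\
&=S_k(v^0)+\sum_{i=1}^{k-1}S_{k-i}(v^i-v^{i-1})+\Lambda T\delta.
\end{align*}
Since $v^i-v^{i-1}\in\CC(\Lambda\delta)$, the claim follows from Proposition \ref{gen}.
\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{T3}}]
Put $v_t=P_tf$. By {\bf(D)} and \eqref{Sch}, $|\nabla^jv_t|\le C\Lambda\ell^{6-j}$ for $j\le6$. Hence $v_t$ and $\partial_tv_t=-\A v_t$ lie in $\CC(C\Lambda)$, and $|\partial_t^2v|=|\A^2v|\le C\Lambda$. Apply Lemma \ref{comp} to $\pm v$ with $\Omega=M$. Finally, replacing $[v_{\delta\lfloor t/\delta\rfloor}]$ by $v_t$ costs at most $C\Lambda(h+\delta)$.
\end{proof}

We next describe the limit points of the scheme. Write $p_t(f)=P_tf(x)$ for a fixed point $x$.

\begin{lm}\label{lim}
Assume $\eta\to0$, and let $\Omega=M$ or $\Omega=\Omega_\rho$. Given $\rho_i\to0$ and $x^{(i)}\to x$, there are a subsequence and sub-probability measures $\mu_t$ such that
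$$L_\Omega^{\lfloor t/\delta\rfloor}[f](x^{(i)})\to\mu_t(f)$$
locally uniformly in $t$, for every $f\in C_0(M)$. Moreover,
\begin{gather}
\mu_t(\phi)=\phi(x)-\int_0^t\mu_s(\A\phi)\,ds\qquad(\phi\in C_c^\infty(M)),\label{fwd}\\
\mu_t(M)+\int_0^t\mu_s(V)\,ds\le1,\qquad\mu_t\ge p_t.\label{min}
\end{gather}
\end{lm}
\begin{proof}
Let $\phi\in C_c^\infty(M)$. For small $\rho$, the functions $[\phi]$, $L[\phi]$ and $[\A\phi]$ are supported in a fixed compact set, and hence in $\Omega$. Therefore
$$S_k(\phi)=L_\Omega^k[\phi]-[\phi]+\delta\sum_{j<k}L_\Omega^j[\A\phi].$$
By Proposition \ref{gen}, this tends to zero uniformly for bounded $k\delta$. So $t\mapsto L_\Omega^{\lfloor t/\delta\rfloor}[\phi](x^{(i)})$ is equi-Lipschitz up to an error $o(1)$. The Arzel\`a--Ascoli theorem and a diagonal argument give $\mu_t$ and \eqref{fwd}.

If $\phi\in C_c(M)$ and $0\le\phi\le1$, then $1-\gamma\ge\delta[V\phi]$ for small $\rho$. Passing to the limit in \eqref{mass} and letting $\phi\uparrow1$ gives the first inequality in \eqref{min}.

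For the second, let $0\le f\in C_c^\infty(M)$, and let $O$ be a bounded smooth domain containing $x$ and $\supp f$. Let $u$ solve $\partial_tu=-\A u$ in $O$, with initial value $f$ and zero boundary values. Choose a smooth convex $\Phi$ that vanishes near $0$ and satisfies $s-\varepsilon\le\Phi(s)\le s$ for $s\ge0$. On bounded time intervals, $\Phi(u)$ is smooth with compact support in $O$, and
$$(\partial_t+\A)\Phi(u)=-\Phi''(u)|\nabla u|^2+V\big(\Phi(u)-u\Phi'(u)\big)\le0.$$
By \eqref{fwd}, $s\mapsto\mu_s(\Phi(u_{t-s}))$ is non-decreasing. Hence $\mu_t(f)\ge u_t(x)-\varepsilon$. Now let $\varepsilon\to0$ and $O\uparrow M$.
\end{proof}

In particular, with no assumption on $M,b,V$, we have
\begin{equation}\label{low}
\liminf_{\rho\searrow0}\ \inf_{(t,x)\in\mathcal K}\big(L_\Omega^{\lfloor t/\delta\rfloor}[f](x)-P_tf(x)\big)\ge0
\end{equation}
for $0\le f\in C_0(M)$ and compact $\mathcal K\subset[0,\infty)\times M$.

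\begin{proof}[{\bfseries Proof of Theorem \ref{T1}}]
For locally uniform convergence, it suffices to prove $\mu_t=p_t$ in Lemma \ref{lim} with $\Omega=M$.

\emph{Case} {\bf(U1)}. We have
$$p_t(M)+\int_0^tp_s(V)\,ds=1-\mathbb E_x\big[e^{-\int_0^\zeta V(x_s)ds};\ \zeta\le t\big]=1.$$
Comparison with \eqref{min} gives $\mu_t(M)\le p_t(M)$, and so $\mu_t=p_t$.

\emph{Case} {\bf(U2)}. By It\^o's formula, $p_t$ also satisfies \eqref{fwd}. Hence, for any $\lambda>0$, the finite non-negative measure
$$\nu=\int_0^\infty e^{-\lambda t}(\mu_t-p_t)\,dt$$
annihilates $(\lambda+\A)(C_c^\infty(M))$. For the $\lambda$ in {\bf(U2)} we get $\nu=0$. Then $\mu_t=p_t$ for all $t$, by vague continuity.

\emph{Case} {\bf(U3)}. Take $\lambda>\|\dv b\|_\infty$ and define $\nu$ as above. By elliptic regularity it has a smooth density, also denoted by $\nu$, and
\begin{equation}\label{nu}
\lambda\nu-\Delta\nu+\dv(\nu b)+V\nu=0.
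\end{equation}
We first show that $\nu\in L^p(\m)$. Let $q_j$ be the densities of the walk started at $x^{(i)}$, and put
$$\theta=e^{-\lambda\delta},\qquad G=\delta\sum_{j\ge0}\theta^j\gamma q_j/a.$$
Then $\int aG\le C'$. Choose $R$ such that $B_{R-1}(o)$ contains $x$ and $\supp b$. For large $i$, \eqref{adj} shows that outside $B_R(o)$,
\begin{equation}\label{ext}
\Delta_\rho G=(\theta^{-1}-1)\sum_{j\ge1}\theta^jq_j+\sum_{j\ge1}\theta^j(1-\gamma)q_j\ge\lambda aG.
\end{equation}
The middle expression has integral at most $2$. Also, \eqref{ext} implies $G\le KG$ outside $B_R(o)$. Cover the compact annulus $\mathsf A=\{R+1\le d(o,\cdot)\le R+4\}$ by finitely many balls of the form $B(2)$ centered in $\mathsf A$. Lemma \ref{grad} then gives $\int_{\mathsf A}G^p\le C'$.

Let $0\le\chi\le1$ be $1$-Lipschitz, equal to $0$ on $B_{R+2}(o)$ and to $1$ outside $B_{R+3}(o)$. We apply \eqref{green} to $G$ and the bounded function $\phi=\chi^2(G\wedge m)^\beta$, where $m\ge\sup_{\mathsf A}G$.

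Consider a pair with $J(y,y')=1$ and $w=G_y-G_{y'}>0$. If $\chi_y=\chi_{y'}$, then $w(\phi_y-\phi_{y'})\ge0$. Otherwise both points lie in $\mathsf A$, and with $e=|\chi_y-\chi_{y'}|$,
$$w(\phi_y-\phi_{y'})\ge\beta\chi_y^2w^2G_y^{\beta-1}-wG_y^\beta(2\chi_ye+e^2)\ge-(1+1/\beta)e^2G_y^p.$$
Using \eqref{ext} and letting $m\to\infty$, we obtain
$$\lambda\int\chi^2aG^p\le C\int_{\mathsf A}G^p\le C'.$$
As $i\to\infty$, we have $a\to1$ locally uniformly, and $aG\,\m$ converges vaguely to $\int_0^\infty e^{-\lambda t}\mu_t\,dt$. By H\"older's inequality, this limit has an $L^p$ density outside a compact set. It dominates $\nu$, so $\nu\in L^p(\m)$.

If $\nu\not\equiv0$, then $\nu>0$ by the strong maximum principle. Multiply \eqref{nu} by $\psi^2\nu^\beta$, where $\psi$ is a compactly supported Lipschitz cut-off equal to $1$ near $\supp b$. Integration by parts gives
$$\int\Big(\lambda+\frac\beta p\dv b\Big)\psi^2\nu^p\le\frac1\beta\int|\nabla\psi|^2\nu^p.$$
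Since $M$ is complete, we can let $\psi\uparrow1$ with $\|\nabla\psi\|_\infty\to0$. This forces $\nu=0$, and so $\mu_t=p_t$.

\emph{Uniform convergence.} Suppose that $P_t$ is Feller. It is then strongly continuous on $C_0(M)$, because $\|P_t\phi-\phi\|_\infty\le t\|\A\phi\|_\infty$ for $\phi\in C_c^\infty(M)$. By density we may assume $f\in C_c(M)$.

Given $\varepsilon>0$, choose $R$ so that, outside $B_{R-2}(o)$, $f=0$ and $|P_tf|\le\varepsilon$ for $t\le T$. For small $\rho$ and $k\delta\le T$, locally uniform convergence gives $|L^k[f]|\le2\varepsilon$ on $B_{R+1}(o)\setminus B_{R-1}(o)$. Since $b$ is bounded on $B_{R+1}(o)$, for small $\rho$ no step leads from outside $B_{R+1}(o)$ into $B_{R-1}(o)$. By induction on $k$, $|L^k[f]|\le2\varepsilon$ everywhere outside $B_{R-1}(o)$. Thus $|\E_\rho f|\le3\varepsilon$ there, and the convergence is uniform.

Conversely, under {\bf(U3)}, $L^k[f]$ has compact support for $f\in C_c(M)$. A uniform limit of such functions vanishes at infinity, so uniform convergence implies the Feller property.
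\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{T2}(2)}]
It suffices to treat $0\le f\in C_c^\infty(M)$. Put $\sigma=\eta^{1/7}$, and let $\chi$ be the sum of those $\chi_i$ in \eqref{pou} for which $\ell(z_i)\ge\sigma/2$. Then $\chi=1$ on $\{\ell>0.6\sigma\}$, $\chi=0$ on $\{\ell<\sigma/3\}$, and $|\nabla^j\chi|\le C\ell^{-j}$ for $j\le4$.

By \eqref{Sch}, $|\nabla^jP_tf|\le C'\ell^{-j}$ for $j\le6$. Hence $v_t=\chi P_tf\ge0$ satisfies the hypotheses of Lemma \ref{comp} with $\Omega=\Omega_\rho$ and $\Lambda=C'\sigma^{-6}$. For small $\rho$ we have $v_0=f$, so
$$L_{\Omega_\rho}^k[f]\le[P_{k\delta}f]+C'(1+T)^2\eta^{1/7}\qquad(k\delta\le T).$$
Together with \eqref{low}, this gives locally uniform convergence. In the Feller case, the argument for uniform convergence in the previous proof applies unchanged.
\end{proof}

\section{Sufficient conditions for {\bf(D)}}
\begin{proof}[{\bfseries Proof of Corollary \ref{C4}}]
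In each case the bounds on $\nabla^jf$ in {\bf(D)} are clear, so we only need $|P_tf|\le\Lambda\ell^6$. In case (1) this follows from $|P_tf|\le\|f\|_\infty$.

In case (2), It\^o's formula shows that $e^{-\lambda t-\int_0^tV(x_s)ds}\Theta(x_t)$ is a non-negative local supermartingale up to time $\zeta$. Hence $|P_tf|\le e^{\lambda t}\|f/\Theta\|_\infty\Theta$.

In case (3), $|P_tf|\le u_t:=e^{t\Delta}|f|$, where $e^{t\Delta}$ is the minimal heat semigroup. Let $R=d(x,\supp f)\ge2$. The Davies--Gaffney inequality, which holds on every manifold \cite[Chapter 12]{Gri}, gives
$$\|u_t\|_{L^2(B_1(x))}\le e^{-(R-1)^2/(4t)}\|f\|_{L^2}.$$
Extended by zero to $t<0$, the function $u$ solves the heat equation on $B_1(x)$. The local parabolic $L^2$--$L^\infty$ estimate at scale $\ell(x)$ therefore yields
$$u_t(x)\le C\ell(x)^{-n/2}e^{-(R-1)^2/(4T)}\|f\|_{L^2}\qquad(t\le T).$$
By the growth assumption, this is at most $C'\ell(x)^6$. On the compact set $\{R\le2\}$ the required bound is trivial.
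\end{proof}

For example, let $M=\R^n$. Suppose that $b$, $V$ and their derivatives up to order six grow at most polynomially, and that $\langle b(x),x\rangle\ge-C'(1+|x|^2)$. Then case (2) applies with $\Theta=c'(1+|x|^2)^{-N}$ for large $N$. This includes the Ornstein--Uhlenbeck operator and all non-negative polynomial potentials.

\section{Examples}
In this section $\chi$ is a smooth even function on $\R$ such that $\chi=1$ on $[-1,1]$, $\chi=0$ outside $(-2,2)$, and $\chi'<0$ on $(1,2)$.

\subsection{The circle}
\begin{proof}[{\bfseries Proof of Theorem \ref{T5}(1)}]
Use the arcs $[jh,(j+1)h)$ with $h=2\pi/N$, and take the left endpoints as reference points. Here $\delta=\rho^2/6$. Write
$$\rho=(m+\theta)h,\qquad\delta=(m'+\theta')h,$$
with integers $m,m'$ and with $0<\theta\le1$, $0\le\theta'<1$. Increasing $N$ by one increases $\rho/h$ by $\rho/2\pi$ and $\delta/h$ by $\delta/2\pi$. For small $\rho$ we can therefore choose $N$ so that $H/3\le h\le H$ and $\theta\le1/4$, and also $1/3\le\theta'\le2/3$ when $\sigma=1$. (In that case, first bring $\theta'$ close to $1/2$ and then adjust $\theta$, which changes $\theta'$ by $O(\rho)$.)

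The flow shifts by $\sigma m'$ cells, and $K$ averages over $2m+1$ cells. Thus
$$L[f]=e^{i\sigma m'h}\frac{\sin((m+\frac12)h)}{(2m+1)\sin(h/2)}[f]=e^{\delta(-1+i\sigma-z)}[f].$$
The expansion $\log(\sin s/s)=-s^2/6-s^4/180+O(s^6)$ gives
$$\operatorname{Re}z=(1-2\theta)\frac h\rho+\frac{\rho^2}{30}+O\Big(\frac{h^2}{\rho^2}+\rho h+\rho^4\Big),\qquad\operatorname{Im}z=\frac{\sigma\theta'h}\delta.$$
Hence $c(\rho^2+H/\rho^{1+\sigma})\le|z|\le1$. Since $P_tf=e^{t(-1+i\sigma)}f$, the error at a reference point at time $t=\delta\lfloor1/\delta\rfloor$ has modulus $e^{-t}|e^{-tz}-1|\ge c|z|$.
\end{proof}

\subsection{The real line}
\begin{proof}[{\bfseries Proof of Theorem \ref{T5}(2)}]
We choose inductively points $y_j$ to the right of $\supp f$, at distance at least $10$ from it and from each other, and numbers $\rho_j\searrow0$ less than $1/4$. Put
$$w_j=\rho_j^5,\qquad V_j(x)=w_j^{-4}\chi((x-y_j)/w_j),\qquad V=\sum_jV_j.$$
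Each interval of length $\rho_j^4$ contains a point outside $\bigcup_{i\ge j}\supp V_i$, which we take as its reference point. The $j$-th walk is then also the walk for the potential $V^{<j}=\sum_{i<j}V_i$. Let $P_t^{<j}$ be the semigroup of that potential.

Below, $1\le t\le j$, and $c_j,C_j>0$ depend only on $f$, $j$ and $V^{<j}$. By Corollary \ref{C4}(1), the $j$-th discrete semigroup is within $C_j\rho_j^2$ of $P_t^{<j}f$. If $y_j$ is large, the Gaussian kernel gives
$$P_t^{<j}f(y_j+1)\ge e^{-t\|V^{<j}\|_\infty}e^{t\Delta}f(y_j+1)\ge c_je^{-y_j^2/(3t)}.$$
On the other hand, a path from $y_j+1$ to $\supp f$ must hit $y_j$ and then leave $[y_j-w_j,y_j+w_j]$, where $V=w_j^{-4}$. The Laplace transform of this exit time gives
$$P_tf(y_j+1)\le\|f\|_\infty/\cosh(1/w_j)\le C_j\rho_j^2.$$
Consequently,
$$\E_{\rho_j}f(t,y_j+1)\ge c_je^{-y_j^2/(3t)}-2C_j\rho_j^2.$$

For (a), choose $y_j$ first and then $\rho_j$ sufficiently small.

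For (b), set $\rho_j=e^{-\varepsilon y_j^2/20}$, so that $e^{-y_j^2/(3t)}=\rho_j^{20/(3\varepsilon t)}$. If $y_j$ is large enough, the last lower bound exceeds $\rho_j^{7/(\varepsilon t)}$ for all $t\in[7/\varepsilon,j]$. Finally, $\ell\ge c'w_j^2=c'e^{-\varepsilon y_j^2/2}$ within distance $2$ of $y_j$, and $\ell=1$ elsewhere. Hence $\ell(x)\ge c'e^{-\varepsilon x^2}$.
\end{proof}

\subsection{The Euclidean plane}
We construct a drift that carries the diffusion to infinity inside a thin horn. Far out, the horn is much narrower than one step of the walk. The walk therefore leaves the horn, and the surrounding flow brings it back.

\begin{proof}[{\bfseries Proof of Theorem \ref{T2}(1)}]
Let $(x,y)$ be the Euclidean coordinates, and put
$$\xi=xy,\qquad v=x^4y,\qquad\theta=2\chi-1,\qquad w(\xi)=\xi(9-\xi^2).$$
On $\{x>0\}$, the pair $(x,\xi)$ is a coordinate system. Define a vector field $b_0$ there by
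$$b_0x=Nx^3\theta(\xi),\qquad b_0\xi=Nx^2w(\xi)-Nx^{16}\xi\chi(v),$$
where $N\ge5$ will be fixed in Step 2. Set $b=\chi(y)(1-\chi(x))b_0$ for $x>0$, and $b=0$ for $x\le0$. This field is smooth.

\emph{Step 1: the semigroup is Feller.} In the horn $\{x\ge2,\ |v|\le1\}$ we have
$$bv=Nv(12x^2-x^2\xi^2-x^{16}),\qquad\Delta v^4=240x^{-2}v^4+12x^8v^2.$$
Therefore
$$(\Delta+b)(v^4+x^{-2})\le12x^8v^2-Nx^{16}v^4-2N+1\le\frac{36}N-2N+1<0.$$
For $R\ge2$, the function $v^4+x^{-2}$ is at least $R^{-2}$ on the boundary of $\{x>R,\ |v|<1\}$. By optional stopping, the diffusion from $(x,0)$, $x>R$, reaches $\{x\le R\}$ with probability at most $R^2/x^2$.

Next, put $A=1+N\max_{[0,3]}w$ and $B=(A+1)e^{4A}$. Define $\phi$ on $[0,\infty)$ by
$$\phi(0)=1,\qquad\phi'(\xi)=(1+\xi)^{-2}+Be^{-A\xi}.$$
This function is bounded, increasing and concave, and it satisfies $\phi''+Nw\phi'\le-1$. Indeed, on $[0,4]$ the left side is at most $-Be^{-4A}+A$, and on $[4,\infty)$ it is at most $Nw(\xi)(1+\xi)^{-2}\le-1$.

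Let $\kappa=1/(N\sup\phi)$ and $\Theta=x^{-\kappa}\phi(|\xi|)$. For $x\ge2$ and $y>0$,
\begin{align*}
\Delta\Theta&=x^{2-\kappa}\phi''+x^{-2-\kappa}\big(\kappa(\kappa+1)\phi-2\kappa\xi\phi'+\xi^2\phi''\big)\le x^{2-\kappa}\phi''+\Theta,\\
b_0\Theta&\le x^{2-\kappa}(Nw\phi'+\kappa N\phi)\le-x^{2-\kappa}\phi''.
\end{align*}
Since $\phi''\le0$ and $0\le\chi\le1$, we get $(\Delta+b)\Theta\le\Theta$. By symmetry, the same holds for $y<0$.

Now start the diffusion at $(x_0,y_0)$ with $x_0>R^2$. The probability that it reaches $\{x=\sqrt{x_0}\}$ by time $T$, before touching $\{y=0\}$, is at most $e^Tx_0^{-\kappa/2}\sup\phi$. By the strong Markov property and the estimate in the horn, it reaches $\{x\le R\}$ by time $T$ with probability at most
$$e^Tx_0^{-\kappa/2}\sup\phi+R^2/x_0.$$
Thus, for $f\in C_c(\R^2)$, $P_tf(x_0,y_0)\to0$ as $x_0\to\infty$, uniformly in $y_0$. If instead the starting point tends to infinity with $x_0$ bounded above, then its distance from $\supp b\cup\supp f$ tends to infinity, and again $P_tf\to0$. Hence $P_t$ is Feller.

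\emph{Step 2: a Lyapunov function for the walk.} Put
$$\Psi=x^{-2}\theta(\xi)+\Gamma(y),\qquad\Gamma(y)=1-\chi(8y).$$
The first and second derivatives of $\Psi$ are bounded on $\{x\ge1\}$, independently of $N$. By \eqref{sand}, a $K$-step has mean displacement $O(h)$ and length $O(\rho)$. Since $h\le\rho^4$, it follows that $K[\Psi]\le\Psi+C_1\delta$ on $\{x\ge2\}$, with $C_1$ independent of $N$.

On $U=\{x\ge32,\ |y|\le1\}$ we have $b=b_0$, and $\chi(v)=0$ wherever $\theta'(\xi)\ne0$. Hence
$$b(x^{-2}\theta(\xi))=-N(2\theta^2-w\theta')\le-c_1N,$$
where $c_1=\min(2\theta^2-w\theta')>0$. At points of $U$ with $|y|\ge1/8$ we have $|\xi|\ge4$ and $by=Nx^2y(10-\xi^2)$. So $|y|$ decreases along the flow there, and $b\Gamma\le0$ on $U$. We now fix $N\ge5$ with $c_1N\ge C_1+1$.

Let $U'=\{x\ge34,\ |y|\le1/2\}$, and note that $|b(x^{-2})|\le2N$ on $U$. For small $\rho$, a trajectory from $U'$ therefore stays in $U\cap\{|y|\le1/2\}$ up to time $\delta$, unless it explodes. Explosion by time $\delta$ requires $x^{-2}\le2N\delta$ at the starting point.

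It also requires $|v|<2$ at the starting point. To see this, note that $bv=Nx^2v(12-\xi^2)$ with $|\xi|<1$ on $U\cap\{|v|=2\}$, so $\{|v|\ge2\}$ is forward invariant in $U$. On this set, in the time variable $s$ given by $ds=Nx^2dt$,
$$\frac{d\xi}{ds}=w(\xi),\qquad\frac{d\log x}{ds}=\theta(\xi).$$
Since $\xi\ne0$, after a finite time $s$ we have $|\xi|\ge2$, and $x$ decreases from then on. So $x$ stays bounded.

Put $S=\{x^{-2}\le2N\delta,\ |v|<2\}$. We have shown that a walk at a reference point $z\in U'\setminus S$ survives the next step, and that
\begin{equation}\label{lyap}
L[\Psi](z)\le\Psi(\varphi_\delta z)+C_1\delta\le\Psi(z)-\delta.
\end{equation}
The set $S$ lies in the strip $|y|\le8N^2\delta^2$. The cells with reference point in $S$ thus lie in a strip of width at most $C'\rho^4$. Hence each step lands in $S$ with probability at most $C'\rho^3$.

\emph{Step 3: the walk returns.} Fix $z_0=(x_0,0)$ with $x_0\ge35$. Let $Z_k$ be the reference point of the walk started at $X(z_0)$. For small $\rho$, $Z_0\in U'\setminus S$. Let $\tau$ be the exit time from $U'\setminus S$, and put $k_0=\lfloor1/\delta\rfloor$.

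Up to time $\tau$, the walk stays in $\{x\ge31,\ |y|\le1\}$, where $\Psi\ge\Gamma-31^{-2}$. Also, $\Psi(Z_0)\le34^{-2}$. By \eqref{lyap} and optional stopping,
$$\mathbb E[\Gamma(Z_{\tau\wedge k_0})]+\delta\,\mathbb E[\tau\wedge k_0]\le34^{-2}+31^{-2}<\frac1{400}.$$
So the probability that $\tau\ge k_0$ is at most $1/200$, and the probability of an earlier exit through $\{|y|>1/2\}$ is at most $1/400$. The probability of an earlier exit through $S$ is at most $C'\rho$. Hence, for small $\rho$, the walk visits $K_0=[31,34]\times[-1,1]$ by step $k_0$ with probability at least $1/2$.

Let $c_f$ be the minimum of $P_tf(z)$ over $(t,z)\in[1/2,2]\times K_0$. It is positive by the strong maximum principle, and it does not depend on $x_0$. The strong Markov property and \eqref{low} give
$$\liminf_{\rho\searrow0}L^{\lfloor2/\delta\rfloor}[f](z_0)\ge c_f/2.$$
By Step 1, $P_2f(z_0)<c_f/2$ when $x_0$ is large. This proves the theorem.
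\end{proof}

\end{document}
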